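\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prop}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[thr]{Claim}
\newtheorem{remark}[thr]{Remark}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand{\av}{\operatorname{av}}

\title{Short proofs of the extremal bounds for the mean subtree order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Among connected graphs of order $n$, the path is the unique minimiser and the clique the unique maximiser of the mean subtree order. We give short, self-contained proofs of both facts. The lower bound comes from a single injection. The upper bound comes from an induction that needs only Cayley's formula and the monotonicity of $(1+1/m)^m$.
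\end{abstract}

\section{Introduction}

In 1983, Jamison~\cite{Jamison} showed that a subtree of a tree of order $n$ has at least $\frac{n+2}{3}$ vertices on average, and that the path attains this value. Chin, Gordon, MacPhee and Vincent~\cite{CGMV} later considered the same average in an arbitrary finite simple graph $G$. Here a \emph{subtree} is a non-empty subgraph, induced or not, that is a tree. If $G$ has $s_k(G)$ subtrees of order $k$ and $N(G)=\sum_k s_k(G)$ subtrees in total, its \emph{mean subtree order} is
\[
\mu(G)=\frac{1}{N(G)}\sum_k k\,s_k(G).
\]
The path $P_n$ and the clique $K_n$ were conjectured to be the two extremal graphs. Cambie, Jooken and Wagner~\cite{CJW} proved both halves of this conjecture, and the upper bound was also proved by Chen, Jin, Li and Ma~\cite{CJLM}.

\begin{thr}\label{thr:path}
Every connected graph $G$ of order $n$ satisfies $\mu(G)\ge\frac{n+2}{3}$, and $P_n$ is the only one that attains equality.
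\end{thr}

\begin{thr}\label{thr:clique}
Every graph $G$ of order $n$ satisfies $\mu(G)\le\mu(K_n)$, and $K_n$ is the only one that attains equality.
\end{thr}

The proof of Theorem~\ref{thr:path} in~\cite{CJW} adapts work of Haslegrave~\cite{Haslegrave} and Vince~\cite{Vince} on connected vertex sets. It is an induction that needs a lower bound on local means, as well as a non-cut vertex lying in many subtrees. Finding that vertex takes a long case analysis of chains of subtrees that grow towards the ends of a diametral path. In Section~\ref{sec:path} we keep the idea of growing a subtree along a path, but use it to define one injection that proves the theorem outright. The same idea also gives a short proof of the theorem of Haslegrave and Vince.

Both known proofs of Theorem~\ref{thr:clique} pass through the following statement, see~\cite[Lem.~3.2]{CJW} and~\cite[Thm.~5.1]{CJLM}.

\begin{prop}\label{prop:ratio}
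For every graph $G$ of order $n$, the ratio $r_k=s_k(G)/s_k(K_n)$ is non-increasing in $k\in\{1,\dots,n\}$.
\end{prop}

In both papers the main step is a quoted theorem: uniformly random rooted labelled trees of consecutive orders can be coupled so that, up to labels, the larger contains the smaller. Lyons, Peled and Schramm~\cite[Thm.~2.1]{LPS} obtain this as the limit, for $d\to\infty$, of a theorem of Luczak and Winkler~\cite{LW} on random subtrees of the $d$-ary tree.

In Section~\ref{sec:clique} we prove Proposition~\ref{prop:ratio} directly, without that theorem. The plan of splitting a tree at its root, comparing the sizes of the parts and recursing is due to Luczak and Winkler; see Fleurat~\cite{Fleurat} for an extension of their result. What makes the argument short is the choice of splitting. We mark a second vertex, as in Joyal's proof of Cayley's formula~\cite{Joyal}, and cut off the branch that contains it. The required comparison of sizes then reduces to the fact that $(1+1/m)^m$ increases with $m$.

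\section{The path has the smallest mean subtree order}\label{sec:path}

The bound $\mu(G)\ge\frac{n+2}{3}$ can be rewritten as $n-\mu(G)\le 2(\mu(G)-1)$. It thus says that, on average, a subtree misses at most twice as many vertices as it has edges.

\begin{proof}[Proof of Theorem~\ref{thr:path}]
Let $\mathcal X$ be the set of pairs $(T,v)$, where $T$ is a subtree of $G$ and $v$ is a vertex outside $T$. Let $\mathcal Y$ be the set of triples $(S,x,y)$, where $S$ is a subtree of $G$ and $(x,y)$ is an ordered pair of vertices adjacent in $S$. Then
\[
\abs{\mathcal X}=(n-\mu(G))\,N(G)\qquad\text{and}\qquad \abs{\mathcal Y}=2(\mu(G)-1)\,N(G).
\]
For each $(T,v)\in\mathcal X$, choose a shortest path $P$ from $V(T)$ to $v$, and let $x,y$ be its first two vertices. Only $x$ lies in $T$, so $T\cup P$ is a subtree, and we map
\[
(T,v)\longmapsto (T\cup P,\,x,\,y)\in\mathcal Y.
\]
This map is injective. Indeed, after deleting the edge $xy$ from $T\cup P$, the component of $x$ is $T$, and the component of $y$ is a path that starts at $y$ and ends at $v$ (possibly $v=y$). Hence $\abs{\mathcal X}\le\abs{\mathcal Y}$, which is the desired bound.

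If equality holds, the map is onto. Then no vertex $y$ has three distinct neighbours $x,z,z'$: for the star $S$ with edges $yx,yz,yz'$, the triple $(S,x,y)$ would not be in the image. So $G$ is a path or a cycle. If $G$ is a cycle, let $y$ and $v$ be the two neighbours of a vertex $x$. The triple $(G-xv,x,y)$ could only be the image of $(\{x\},v)$, but for that pair $P$ is the edge $xv$. So $G=P_n$. Conversely, $s_k(P_n)=n-k+1$ gives $\mu(P_n)=\binom{n+2}{3}/\binom{n+1}{2}=\frac{n+2}{3}$.
\end{proof}

\begin{remark}
Let $\av(G)$ be the average size of a non-empty vertex set that induces a connected subgraph. Haslegrave~\cite{Haslegrave} and Vince~\cite{Vince} showed that Theorem~\ref{thr:path} also holds for $\av(G)$. This can be seen in the same way.

Given a connected set $U$ and a vertex $v\notin U$, add to $U$ the vertices of a shortest path from $U$ to $v$. Call the resulting set $W$, and let $y$ be the first new vertex. The new vertices induce a path from $y$ to $v$, and only $y$ has neighbours in $U$. So $G[W]-y$ has at most two components, one of which is $G[U]$, and $W,y,U$ determine $v$. For fixed $W$, a cut vertex of $G[W]$ therefore serves as $y$ for at most two pairs $(U,v)$, and any other vertex for at most one. If $\abs W\ge2$, then $G[W]$ has at least two non-cut vertices, while singletons $W$ do not arise. So each $W$ arises from at most $2(\abs W-1)$ pairs, and $n-\av(G)\le2(\av(G)-1)$ follows. For $n\ge2$, equality forces $G$ to have only two non-cut vertices, so that $G$ is a path.
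\end{remark}

\section{The clique has the largest mean subtree order}\label{sec:clique}

In this section graphs need not be connected, and we view a graph $G$ of order $n$ as a spanning subgraph of $K_n$. For a vertex $v$ and $1\le k\le n$, choose a subtree of $K_n$ uniformly among those of order $k$ that contain $v$. Let $t_k(G,v)$ be the probability that it is a subgraph of $G$. We begin with a rooted form of Proposition~\ref{prop:ratio}.

\begin{prop}\label{prop:rooted}
For every graph $G$ of order $n$, every vertex $v$ and $2\le k\le n$, we have $t_k(G,v)\le t_{k-1}(G,v)$.
\end{prop}

\begin{proof}
We use induction on $n$; for $n=1$ there is nothing to prove. Fix $G$ and $v$, and write $t_k=t_k(G,v)$.

A \emph{marked tree} is a subtree $T$ of $K_n$ containing $v$, together with a vertex $x$ of $T$. If $x\ne v$, let $vu$ be the first edge of the path in $T$ from $v$ to $x$, and let $A$ and $B$ be the components of $T-vu$ containing $v$ and $u$, respectively. If $x=v$, let $A=T$ and let $B$ be empty. The \emph{type} of the marked tree is the pair $(a,b)$ of the orders of $A$ and $B$. For $a\ge1$ and $b\ge0$ with $a+b\le n$, let
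\begin{itemize}
\item $p(a,b)$ be the proportion of marked trees of order $a+b$ that have type $(a,b)$,
\item $q(a,b)$ be the proportion of marked trees of type $(a,b)$ that are subgraphs of $G$.
\end{itemize}
Each tree of order $k$ can be marked in $k$ ways, exactly one of which has type $(k,0)$. Therefore
\begin{equation}\label{eq:basic}
t_k=\sum_{a+b=k}p(a,b)\,q(a,b),\qquad p(k,0)=\frac1k,\qquad q(k,0)=t_k.
\end{equation}

\begin{claim}\label{clm:p}
We have $p(a,b)\le p(a,b-1)$ if $b\ge1$, and $p(a,b)\le p(a-1,b)$ if $a\ge2$.
\end{claim}

\begin{poc}
Put $k=a+b$ and $w_j=j^j/j!$, with $0^0=1$. By Cayley's formula, a fixed set of $k$ vertices containing $v$ carries $k^{k-1}$ marked trees. To obtain one of type $(a,b)$, we choose the vertex set of $B$, then the tree $A$ in $a^{a-2}$ ways, and then $(B,u,x)$ in $b^b$ ways. Thus
\[
p(a,b)=\binom{k-1}{b}\frac{a^{a-2}\,b^b}{k^{k-1}}=\frac{w_aw_b}{a\,w_k}.
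\]
The quotients $\gamma_j=w_j/w_{j-1}$ increase with $j$, since $\gamma_1=1$ and $\gamma_{m+1}=(1+1/m)^m$. So
\[
\frac{p(a,b)}{p(a,b-1)}=\frac{\gamma_b}{\gamma_k}\le1
\qquad\text{and}\qquad
\frac{p(a,b)}{p(a-1,b)}=\frac{a-1}{a}\cdot\frac{\gamma_a}{\gamma_k}\le1.\qedhere
\]
\end{poc}

\begin{claim}\label{clm:q}
Let $b\ge1$. Then $q(a,b)\le q(a,b-1)$, and $q(a,b)\le q(a-1,b)$ if $a\ge2$.
\end{claim}

\begin{poc}
Take a uniformly random marked tree of type $(a,b)$. By symmetry, $(A,u)$ is uniform among the pairs consisting of a subtree of $K_n$ of order $a$ containing $v$ and a vertex outside it. In particular, its distribution does not depend on $b$. Given $(A,u)$, the tree $B$ is uniform among the subtrees of $K_n-V(A)$ of order $b$ that contain $u$. Hence
\[
q(a,b)=\mathbb E\big[\mathbf 1_{\{A+vu\subseteq G\}}\;t_b(G-V(A),u)\big].
\]
For $b\ge2$, the induction hypothesis for $G-V(A)$ gives $q(a,b)\le q(a,b-1)$. For $b=1$, we have $q(a,1)\le\mathbb P(A\subseteq G)=t_a=q(a,0)$.

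Likewise, the distribution of $(B,u)$ does not depend on $a$, and conditioning on it gives
\[
q(a,b)=\mathbb E\big[\mathbf 1_{\{B+vu\subseteq G\}}\;t_a(G-V(B),v)\big].
\]
As $B$ is non-empty, the induction hypothesis applies to $G-V(B)$ and gives $q(a,b)\le q(a-1,b)$ for $a\ge2$.
\end{poc}

Now fix $2\le k\le n$. Cut $[0,1)$ from left to right into half-open intervals $I_1,\dots,I_k$, where $I_a$ has length $p(a,k-a)$. Cut it again into $J_1,\dots,J_{k-1}$, where $J_a$ has length $p(a,k-1-a)$. Let $f$ equal $q(a,k-a)$ on $I_a$, and let $g$ equal $q(a,k-1-a)$ on $J_a$. By~\eqref{eq:basic}, the integrals of $f$ and $g$ are $t_k$ and $t_{k-1}$.

By Claim~\ref{clm:p}, each $J_i$ is at least as long as $I_i$ and at least as long as $I_{i+1}$. So the intervals to the left of $J_a$ cover $I_1,\dots,I_{a-1}$, and those to its right cover $I_{a+2},\dots,I_k$. This means that $J_a\subseteq I_a\cup I_{a+1}$, and Claim~\ref{clm:q} shows that $f\le g$ outside $I_k$. The interval $I_k$ has length $\frac1k$ and lies in $J_{k-1}$, so on it $f-g=q(k,0)-q(k-1,0)=t_k-t_{k-1}$. Integrating $f-g$, we obtain
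\[
t_k-t_{k-1}\le\frac1k\,(t_k-t_{k-1}).
\]
Since $k\ge2$, this forces $t_k\le t_{k-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
Each vertex lies in $\frac kn s_k(K_n)$ subtrees of $K_n$ of order $k$, and each of the $s_k(G)$ subtrees of $G$ of order $k$ has $k$ vertices. Hence $r_k=\frac1n\sum_v t_k(G,v)$, which is non-increasing by Proposition~\ref{prop:rooted}.
\end{proof}

The last step is Chebyshev's sum inequality, in the form used in~\cite{CJLM}.

\begin{proof}[Proof of Theorem~\ref{thr:clique}]
Write $c_k=s_k(K_n)$, so that $s_k(G)=c_kr_k$. Then
\[
N(K_n)N(G)\big(\mu(K_n)-\mu(G)\big)=\sum_{j,k}c_jc_k\,k\,(r_j-r_k)=\sum_{j<k}c_jc_k(k-j)(r_j-r_k).
\]
Every term of the last sum is non-negative by Proposition~\ref{prop:ratio}. If $G\ne K_n$, then $r_1=1>r_2$, so the term with $(j,k)=(1,2)$ is positive.
\end{proof}

\end{document}
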